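\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\mathbf{e}}

\title{Limit laws of the return probability for quantum walks\\ with arbitrary coins on a hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum walker can stay at its starting point with positive probability after a long time.
For the 3-state walk on a hexagonal lattice, Machida computed this probability for a one-parameter family of coins.
We treat every pair of $3\times3$ unitary coins, one for each sublattice.
We give a necessary and sufficient condition for localization, and we express the limit of the return probability by arctangents or by complete elliptic integrals.
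In particular, a generic real rotation coin localizes every initial coin state.
For Machida's coins we also compute the density of the rescaled position, which was left as an open problem.
\end{abstract}

\section{Introduction}
Quantum walks are unitary counterparts of random walks, and they serve both as models of transport and as parts of quantum algorithms~\cite{VA}.
One feature that separates them from random walks is localization: the return probability need not decay, even in a homogeneous medium~\cite{IKK}.
For a periodic walk, localization comes from an eigenvalue of the Fourier-transformed evolution that does not depend on the wave number~\cite{Tate}.
It is a separate problem to find the coins that produce such an eigenvalue.
It has been solved for 3-state walks on a line~\cite{SBJB} and for 4-state walks on the square lattice~\cite{KGT}.

On a hexagonal lattice, Machida~\cite{Machida} obtained the limit of the return probability for a one-parameter family of real reflection coins containing the Grover coin.
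Localization of the Grover walk is also covered by the work of Higuchi et al.\ on crystal lattices~\cite{HKSS}.
Lyu, Yu and Wu~\cite{LYW} allowed different coins $A$ and $B$ on the two sublattices.
They found a sufficient condition for localization, namely that $B=A^*$ and $A$ has real eigenvectors, and they evaluated the limit for the Grover coin.
Schaefer~\cite{Schaefer} observed that the spectrum is pure point exactly when the trace of the two-step Fourier matrix is constant.
Constant eigenvalues are also known in honeycomb wire networks with symmetric junctions~\cite{Lee,Liu}.
For the position rescaled by time, Machida found the mass at the origin and asked for the remaining density.
Ko et al.~\cite{KKSY} showed, for the Grover coin, that this density vanishes outside an ellipse.

In this paper we put no restriction on $A,B\in U(3)$.
We show that, apart from degenerate walks, there are exactly two families of localizing pairs, and we compute the limit of the return probability for both.
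The coins of Machida and the nondegenerate pairs of Lyu, Yu and Wu lie in the intersection of the two families.
To our knowledge, neither a necessary and sufficient list of coins nor the general value of the limit was known.

Section~\ref{sec:define} introduces the walk.
Section~\ref{sec:return} contains the limit law, its evaluation, and the case of a single coin.
In Sec.~\ref{sec:discussion} we find the initial states that escape from the origin, and we answer Machida's question on the rescaled position.

\section{Description of a two-coin quantum walk on a hexagonal lattice}
\label{sec:define}
Take the three unit vectors
\[
 \e_0=\Bigl(\tfrac12,\tfrac{\sqrt3}{2}\Bigr),\qquad \e_1=(-1,0),\qquad \e_2=\Bigl(\tfrac12,-\tfrac{\sqrt3}{2}\Bigr).
\]
The hexagonal lattice is $\mathbb H=\mathbb H_1\cup\mathbb H_2$, where $\mathbb H_1=\mathbb Z(\e_0-\e_2)+\mathbb Z(\e_1-\e_2)$ and $\mathbb H_2=\mathbb H_1+\e_0$.
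The coin space $\mathbb C^3$ has the standard basis $\ket0,\ket1,\ket2$.
Given $A,B\in U(3)$, the state $\ket{\Psi_t}=\sum_{\mathbf r\in\mathbb H}\ket{\mathbf r}\otimes\psi_t(\mathbf r)$ evolves by $\ket{\Psi_{t+1}}=S\,\mathcal C\ket{\Psi_t}$, where
\begin{align}
 \mathcal C&=\sum_{\mathbf r\in\mathbb H_1}\ket{\mathbf r}\bra{\mathbf r}\otimes A+\sum_{\mathbf r\in\mathbb H_2}\ket{\mathbf r}\bra{\mathbf r}\otimes B,\\
 S&=\sum_{\mathbf r\in\mathbb H_1}\sum_{l=0}^2\bigl(\ket{\mathbf r+\e_l}\bra{\mathbf r}+\ket{\mathbf r}\bra{\mathbf r+\e_l}\bigr)\otimes\ket l\bra l.
\end{align}
The initial state is $\ket{\Psi_0}=\ket{\mathbf 0}\otimes\phi$ with a unit vector $\phi\in\mathbb C^3$.
The position $\mathbf X_t$ has the law $\mathbb P[\mathbf X_t=\mathbf r]=\|\psi_t(\mathbf r)\|^2$.
The walker is on $\mathbb H_2$ at odd times, so only even times matter for the return probability.
The walk of Ref.~\cite{Machida} is the case
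\begin{equation}
 A=B=2uu^*-I,\qquad u=\Bigl(\tfrac1{\sqrt2}\sin\tfrac\theta2,\ \cos\tfrac\theta2,\ \tfrac1{\sqrt2}\sin\tfrac\theta2\Bigr)^{\T},\qquad \theta\notin\pi\mathbb Z.
 \label{eq:machida}
\end{equation}

We write $\overline M$, $M^{\T}$, $M^*$ and $M^\#$ for the entrywise conjugate, the transpose, the adjoint and the adjugate of a matrix $M$.
Unless stated otherwise, $(j,k,l)$ is a cyclic permutation of $(0,1,2)$, so that $l$ determines $j$ and $k$.
For a unit vector $u$ and $|\omega|=1$ we put
\[
 R(u,\omega)=I+(\omega-1)uu^*.
\]
These are exactly the unitary matrices that differ from $I$ by a matrix of rank at most one.

We call $U\in U(3)$ \emph{reducible} if $|U_{ll}|=1$ for some $l$, and \emph{irreducible} otherwise.
An irreducible $U$ satisfies
\begin{equation}
 (U_{jk},U_{kj})\neq(0,0)\qquad(l=0,1,2).
 \label{eq:nondeg}
\end{equation}
Indeed, if both entries vanish, orthogonality of rows $j$ and $k$ gives $U_{jl}\overline{U_{kl}}=0$, and one of these rows has only its diagonal entry.

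Finally, we call the pair $(A,B)$ \emph{confined} if $A_{ab}B_{ba}=0$ for all $a\neq b$.
This holds, for example, when one coin is diagonal.
We will see that the walker then never leaves a finite set.

\section{Limit law of the return probability}
\label{sec:return}
Let $dz$ be the uniform probability measure on $\mathbb T^3=\{z\in\mathbb C^3:|z_0|=|z_1|=|z_2|=1\}$.
For a $3\times3$ matrix $M$ with the property~\eqref{eq:nondeg}, define
\begin{equation}
 N=\begin{bmatrix}0&M_{12}&-M_{21}\\-M_{02}&0&M_{20}\\M_{01}&-M_{10}&0\end{bmatrix},\qquad
 \xi(z)=Nz,\qquad
 \mathcal F(M)=\int_{\mathbb T^3}\frac{\xi(z)\xi(z)^*}{\|\xi(z)\|^2}\,dz.
 \label{eq:FM}
\end{equation}
Thus $\xi_l=M_{jk}z_j-M_{kj}z_k$.
The matrix $\mathcal F(M)$ is positive semidefinite and has trace one.
It is evaluated in Theorem~\ref{th:value}.

\begin{thm}\label{th:return}
Let $A,B\in U(3)$ be any pair that is not confined.
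Then, for every initial coin state $\phi$,
\begin{equation}
 \lim_{t\to\infty}\mathbb P[\mathbf X_{2t}=\mathbf 0]=\|F\phi\|^2,
 \label{eq:limit}
\end{equation}
where $F$ is given below.
Here $|\lambda|=1$, and $\Gamma,\Lambda$ denote diagonal unitary matrices.
\begin{enumerate}
\item[(i)] If $A$ is irreducible and $B=\lambda\Gamma\overline A\,\Gamma^{-1}$, then $F=\mathcal F(A)$.
\item[(ii)] If $A=\Lambda R(u,\omega)$, $B=\lambda R(u',\omega')\Lambda^{-1}$, and at least one of $A,B$ is irreducible, then $F=\mathcal F(M)$ with $M_{ab}=\overline{u'_au_b}$.
\item[(iii)] If $|A_{ll}|=|B_{ll}|=1$ for some $l$, then $F=\ket l\bra l$.
\item[(iv)] In all other cases $F=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Fourier analysis.}
This step follows the usual method~\cite{IKK,Tate,LYW}.
Put $\hat\Psi_t(\mathbf k)=\sum_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}\psi_t(\mathbf r)$, $z_l=e^{-i\mathbf k\cdot\e_l}$ and $D=\diag(z_0,z_1,z_2)$.
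Then $\hat\Psi_{2t}=W(z)^t\phi$ with
\[
 W(z)=D^{-1}BDA.
\]
This matrix depends only on $(z_0/z_2,z_1/z_2)$.
These two ratios are independent and uniform on the circle when $\mathbf k$ is uniform on a cell of the lattice reciprocal to $\mathbb H_1$.
Hence
\begin{equation}
 \psi_{2t}(\mathbf 0)=\int_{\mathbb T^3}W(z)^t\phi\,dz,\qquad
 \det W=\det(AB),\qquad \tr W=\sum_{a,b}A_{ab}B_{ba}\frac{z_a}{z_b}.
 \label{eq:fourier}
\end{equation}

Call $\lambda$ a \emph{flat band} if it is an eigenvalue of $W(z)$ for every $z$.
Suppose that there were two flat bands, or one that is a multiple eigenvalue on a set of positive measure.
Since $\det W$ is constant, $\tr W$ would be constant on a set of positive measure, and hence everywhere.
By Eq.~\eqref{eq:fourier} the pair would be confined.
So there is at most one flat band, and it is simple almost everywhere.
Let $P(z)$ be its eigenprojection, with $P=0$ if there is no flat band.

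The number of distinct eigenvalues of $W(z)$ is maximal on an open set of full measure.
Cover this set by countably many balls on which the eigenphases and eigenprojections are real analytic.
An eigenvalue that is constant on a ball is a flat band, by the identity theorem for $\det(W(z)-\lambda I)$.
Any other eigenphase has nonzero gradient almost everywhere on the ball, so it maps absolutely continuous measures to absolutely continuous measures.
By the Riemann--Lebesgue lemma, its contribution to the integral in Eq.~\eqref{eq:fourier} over any measurable part of the ball tends to zero.
We make the cover disjoint and sum by dominated convergence.
This proves Eq.~\eqref{eq:limit} with $F=\int P(z)\,dz$.

\medskip\noindent
\emph{Step 2: the pairs in (i)--(iii) have a flat band.}
In case (i), the substitution $D\mapsto\Gamma D$ preserves $dz$ and turns $W$ into
\[
 \lambda\,\overline{DA}\,DA=\lambda\bigl((DA)^{\T}\bigr)^{-1}DA.
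\]
The skew-symmetric matrix $DA-(DA)^{\T}$ has $(j,k)$ entry $\xi_l$, where $M=A$.
It therefore annihilates $\xi$.
So $\xi$ is an eigenvector for $\lambda$, and $F=\mathcal F(A)$.

In case (ii), $W=\lambda D^{-1}R(u',\omega')DR(u,\omega)$.
Neither coin is diagonal and one is irreducible.
Hence one of $u,u'$ has no zero entry and the other has at most one, and $M$ satisfies~\eqref{eq:nondeg}.
The vector $\xi$ is the cross product $(D\overline{u'})\times\overline u$, so $u^*\xi=u'^*D\xi=0$.
Thus $W\xi=\lambda\xi$, as for Szegedy's product of two reflections~\cite{Szegedy}, and $F=\mathcal F(M)$.

In case (iii), $W\ket l=A_{ll}B_{ll}\ket l$.

\medskip\noindent
\emph{Step 3: the equations for a flat band.}
It remains to show that a flat band $\lambda$ forces (i), (ii) or (iii).
Since the pair is not confined, $A_{ab}B_{ba}\ne0$ for some $a\neq b$.
If both coins are reducible, their diagonal entries of modulus one must both carry the third index, and (iii) holds.
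We now assume that at least one coin is irreducible.

Put $A'=\lambda\overline B$.
Neither $A$ nor $A'$ is diagonal.
From $W-\lambda I=D^{-1}B(DA-A'^{\T}D)$ we get
\begin{equation}
 \det(DA-A'^{\T}D)=0\qquad\text{for all }z.
 \label{eq:pencil}
\end{equation}
We will deduce one of the following two statements.
\begin{itemize}
\item[(I)] $A'=\Gamma^{-1}A\Gamma$ for a diagonal unitary $\Gamma$.
\item[(II)] $A-\Lambda$ and $A'-\Lambda$ have rank at most one for a diagonal unitary $\Lambda$.
\end{itemize}
Statement (I) gives (i).
Since $A'^{\T}=\lambda B^{-1}$, statement (II) says that $\Lambda^{-1}A$ and $\lambda^{-1}B\Lambda$ differ from $I$ by rank at most one, which gives (ii).
This alternative is suggested by the classical description of linear spaces of singular $3\times3$ matrices~\cite{EH}, but we prove it directly.
Equation~\eqref{eq:pencil} is symmetric in $A$ and $A'$, by transposition, and so are (I) and (II).
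We may thus assume that $A$ is irreducible.

For a matrix $U$ put $\Pi_+(U)=U_{01}U_{12}U_{20}$, $\Pi_-(U)=U_{10}U_{21}U_{02}$ and $\Pi=\Pi_++\Pi_-$.
For distinct $j,k,l$ in any order we have
\begin{equation}
 U^\#_{jk}=U_{jl}U_{lk}-U_{jk}U_{ll}.
 \label{eq:adj}
\end{equation}
The $(a,b)$ entry of the matrix in Eq.~\eqref{eq:pencil} is $z_aA_{ab}-z_bA'_{ba}$.
In its determinant, the coefficient of $z_j^2z_l$ gives, again in any order,
\begin{equation}
 A_{jk}A'^{\#}_{jk}=A'_{jk}A^\#_{jk}.
 \label{eq:E1}
\end{equation}
With $\mu_l=A_{ll}-A'_{ll}$, the coefficient of $z_0z_1z_2$ gives
\begin{equation}
 \mu_0\mu_1\mu_2-\sum_l\mu_l\bigl(A_{jk}A_{kj}+A'_{jk}A'_{kj}\bigr)+\Pi(A)-\Pi(A')=0.
 \label{eq:E2}
\end{equation}
These two consequences of Eq.~\eqref{eq:pencil} do not use unitarity.

If $U$ is unitary, then $U^\#_{ab}=\overline{U_{ba}}\det U$.
Computing $U_{jk}U^\#_{kj}-U_{kj}U^\#_{jk}$ from this formula and from Eq.~\eqref{eq:adj}, with $(j,k,l)$ cyclic, we find
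\begin{equation}
 \Pi_+(U)-\Pi_-(U)=\chi(U)\det U,\qquad \chi(U):=|U_{jk}|^2-|U_{kj}|^2.
 \label{eq:chi}
\end{equation}
In particular, $\chi(U)$ does not depend on $l$.

\medskip\noindent
\emph{Step 4: the case $\chi(A)=0$.}
By~\eqref{eq:nondeg}, all off-diagonal entries of $A$ are nonzero.
The numbers
\[
 \Lambda_l=-A^\#_{jk}/A_{jk}=-A^\#_{kj}/A_{kj}
\]
have modulus one.
Put $\Lambda=\diag(\Lambda_0,\Lambda_1,\Lambda_2)$, $K=A-\Lambda$ and $K'=A'-\Lambda$.
By Eq.~\eqref{eq:adj}, the off-diagonal entries of $K^\#$ vanish, and $K_{ll}=A_{jl}A_{lk}/A_{jk}\neq0$.
So $K$ has no zero entry, and two of the three minors formed from any two of its rows vanish.
Hence $K$ has rank one.

Since $DK-K'^{\T}D=DA-A'^{\T}D$, Eq.~\eqref{eq:E1} also holds for $K,K'$.
It shows that $K'^\#$ is diagonal.
If $K'$ were invertible, then $K'$ and $A'$ would be diagonal, which is excluded.
If $K'$ had rank two, then $K'^\#$ would have rank one, so $K'^\#=y\ket l\bra l$ for some $l$ and $y\ne0$.
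The formula for the determinant of a rank-one perturbation would then give
\[
 \det(DK-K'^{\T}D)=\tr\bigl((K'^{\T}D)^\#DK\bigr)=y\,K_{ll}\,z_0z_1z_2\neq0,
\]
contrary to Eq.~\eqref{eq:pencil}.
Therefore $K'$ has rank at most one, and (II) holds.

\medskip\noindent
\emph{Step 5: the case $\chi(A)\neq0$.}
Exchanging two labels in both matrices reverses the sign of $\chi$, so we may assume $\chi(A)>0$.
Then $A_{jk}\ne0$, and $s_l=A^\#_{jk}/A_{jk}$ satisfies $|s_l|<1$.
Put
\[
 \rho_l=1-|s_l|^2,\qquad \rho=\rho_0\rho_1\rho_2>0,\qquad \sigma=\overline{s_0s_1s_2}.
\]
Let $U$ be either $A$ or $A'$, and write $d=\det U$, $\chi=\chi(U)$, $\Pi_\pm=\Pi_\pm(U)$.
By Eq.~\eqref{eq:E1}, $U^\#_{jk}=s_lU_{jk}$ in both cases.
Consequently
\begin{equation}
 U_{kj}=d\,\overline{s_l}\,\overline{U_{jk}},\qquad \chi=\rho_l|U_{jk}|^2.
 \label{eq:Ukj}
\end{equation}
As $U$ is not diagonal, $\chi>0$.
We express the terms of Eq.~\eqref{eq:E2} by the single number
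\[
 \eta(U)=d^2\,\overline{\Pi_+}/\chi.
\]
Equation~\eqref{eq:Ukj} gives $\Pi_-=d^3\sigma\overline{\Pi_+}=d\chi\sigma\eta$, and then Eq.~\eqref{eq:chi} gives $\Pi_+=d\chi(1+\sigma\eta)$.
Also $|\Pi_+|^2=\chi^3/\rho$, so that $\eta\Pi_+=d^2\chi^2/\rho$.
It follows that
\begin{equation}
 d\chi=\rho\eta(1+\sigma\eta),\qquad \Pi(U)=\rho\eta(1+\sigma\eta)(1+2\sigma\eta).
 \label{eq:dchi}
\end{equation}
From Eqs.~\eqref{eq:adj} and~\eqref{eq:Ukj} we further obtain
\begin{align}
 U_{jk}U_{kj}&=\overline{s_l}\,d\chi/\rho_l=\overline{s_l}\,\rho_j\rho_k\,\eta(1+\sigma\eta),\\
 U_{ll}&=U_{jl}U_{lk}/U_{jk}-s_l=\overline{s_js_k}\,\rho_l\,\eta-s_l.
 \label{eq:Ull}
\end{align}
Now let $\eta=\eta(A)$ and $\eta'=\eta(A')$.
The left side of Eq.~\eqref{eq:E2} becomes
\begin{multline*}
 \rho(\eta-\eta')\Bigl\{\sigma^2(\eta-\eta')^2-3\sigma\bigl(\eta+\eta'+\sigma\eta^2+\sigma\eta'^2\bigr)\\
 +1+3\sigma(\eta+\eta')+2\sigma^2\bigl(\eta^2+\eta\eta'+\eta'^2\bigr)\Bigr\}.
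\end{multline*}
The expression in braces equals $1$, so $\eta=\eta'$.

By Eqs.~\eqref{eq:dchi} and~\eqref{eq:Ull}, $A$ and $A'$ have the same $d\chi$ and the same diagonal.
Since $|d|=1$ and $\chi>0$, they have the same $d$, $\chi$ and $\Pi_+$.
The three ratios $A'_{jk}/A_{jk}$ therefore have modulus one and product one.
We can write them as $\Gamma_k/\Gamma_j$ with $|\Gamma_0|=|\Gamma_1|=|\Gamma_2|=1$.
Equation~\eqref{eq:Ukj} then gives $A'_{kj}=A_{kj}\Gamma_j/\Gamma_k$.
This is (I), and the proof is complete.
\end{proof}

The confined pairs can be solved at all times.
For them $\tr W$ and $\det W$ are constant.
These two numbers determine the characteristic polynomial of a $3\times3$ unitary matrix, so $W(z)$ always has the eigenvalues of $BA$ (compare~\cite{Schaefer}).
Choose $a_t,b_t,c_t$ such that $a_t\lambda+b_t+c_t\lambda^{-1}=\lambda^t$ for each of these eigenvalues.
Then $W^t=a_tW+b_tI+c_tW^*$.
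Hence the walker stays in a finite set, and
\[
 \mathbb P[\mathbf X_{2t}=\mathbf 0]=\|(a_tV+b_tI+c_tV^*)\phi\|^2,\qquad V=\int W\,dz=\diag(B_{00},B_{11},B_{22})A.
\]
Along a suitable sequence of times all the $\lambda^t$ tend to $1$, so the upper limit of this probability is $1$.

Next we evaluate the matrix in Theorem~\ref{th:return}.

\begin{thm}\label{th:value}
Let $M$ satisfy~\eqref{eq:nondeg}, and let $N$ be as in Eq.~\eqref{eq:FM}.
\begin{enumerate}
\item[(a)] Suppose that $\det N=0$ and $|M_{jk}|=|M_{kj}|$ for $l=0,1,2$.
The unit vector $n$ with $N^*n=0$ is unique up to a phase and has no zero entry.
With $p_l=|n_l|^2$ and $\vartheta_l=\arctan\sqrt{p_jp_k/p_l}$, the Hermitian matrix $\mathcal F(M)$ is given by
\begin{equation}
 \mathcal F(M)_{ll}=\frac{2\vartheta_l}{\pi},\qquad
 \mathcal F(M)_{jk}=\frac{p_l\vartheta_l-p_j\vartheta_j-p_k\vartheta_k}{\pi\,\overline{n_j}\,n_k}.
 \label{eq:elementary}
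\end{equation}
\item[(b)] Otherwise, put $m=\sum_{a\ne b}|M_{ab}|^2$, $w_l=M_{jk}\overline{M_{kj}}$ and
\[
 Q_l(\alpha)=\bigl(m-2\Re(w_le^{i\alpha})\bigr)^2-4\bigl|w_j+\overline{w_k}e^{i\alpha}\bigr|^2.
\]
Then $Q_l>0$ and $\mathcal F(M)=NGN^*$, where
\begin{equation}
 G_{ll}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\alpha}{\sqrt{Q_l(\alpha)}},\qquad
 G_{jk}=\overline{G_{kj}}=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{i\alpha}\,d\alpha}{\sqrt{Q_l(\alpha)}}.
 \label{eq:elliptic}
\end{equation}
\end{enumerate}
\end{thm}

With $x=\tan(\alpha/2)$, the function $(1+x^2)^2Q_l$ is a quartic polynomial in $x$.
So the integrals~\eqref{eq:elliptic} are complete elliptic integrals.
They are values of a Green function on a triangular lattice, for which such a reduction is classical~\cite{Horiguchi}.
The numbers $2\vartheta_l/\pi$ are familiar as edge probabilities of spanning trees on isoradial graphs~\cite{Kenyon}.

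\begin{proof}
Put $q=\|\xi\|^2=m-2\Re\sum_lw_lz_j\overline{z_k}$, with $m,w_l,Q_l$ defined as in (b) in both cases.
For $z_k=1$ and $z_j=e^{i\alpha}$,
\[
 q=m-2\Re(w_le^{i\alpha})-2\Re\bigl\{\overline{z_l}\,(w_j+\overline{w_k}e^{i\alpha})\bigr\}.
\]
The mean of $1/(a-b\cos\beta)$ over $\beta$ is $(a^2-b^2)^{-1/2}$ for $a>b\ge0$.
Hence the mean of $1/q$ over $z_l$ is $Q_l(\alpha)^{-1/2}$ whenever $Q_l(\alpha)>0$.

The vector $\xi$ vanishes at $\zeta\in\mathbb T^3$ if and only if $M_{jk}\zeta_j=M_{kj}\zeta_k$ for all $l$.
Since $\det N=\Pi_+(M)-\Pi_-(M)$, such a $\zeta$ exists exactly in case (a).
In case (b) we thus have $q>0$ and $Q_l>0$.
The matrix $G=\int zz^*/q\,dz$ then has the entries~\eqref{eq:elliptic}, and $\mathcal F(M)=NGN^*$.

In case (a), the substitution $z_l\mapsto\zeta_lz_l$ gives $\xi_l=m_l(z_j-z_k)$ with $m_l=M_{jk}\zeta_j\ne0$.
The range of $N$ is therefore the plane $\sum_l\xi_l/m_l=0$, and $\overline{n_l}$ is proportional to $1/m_l$.
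After multiplying $\xi$ by a constant, we may assume $\xi_l=(z_j-z_k)/\overline{n_l}$.
Then $w_l=1/p_l$ and $m=2\sum_lw_l$.
With $y=4\sin^2(\alpha/2)$ and $\tau=w_0w_1+w_1w_2+w_2w_0=1/(p_0p_1p_2)$, we get $Q_l=w_l^2y^2+4\tau y$.
The substitution $x=\cos(\alpha/2)$ yields
\[
 \mathcal F(M)_{ll}=\frac1{2\pi}\int_0^{2\pi}\frac{w_l\,y\,d\alpha}{\sqrt{w_l^2y^2+4\tau y}}
 =\frac1\pi\int_{-1}^1\frac{w_l\,dx}{\sqrt{\tau+w_l^2(1-x^2)}}
 =\frac2\pi\arctan\frac{w_l}{\sqrt\tau}=\frac{2\vartheta_l}{\pi}.
\]
The Hermitian matrix $H_{ab}=\overline{n_a}\,\mathcal F(M)_{ab}\,n_b$ is real, because $q(\overline z)=q(z)$.
Its rows sum to zero, because $\mathcal F(M)n=0$.
Hence $2H_{jk}=H_{ll}-H_{jj}-H_{kk}$, which is the second formula in Eq.~\eqref{eq:elementary}.
\end{proof}

When the same coin is used at every vertex, the classification takes the following form.

\begin{cor}\label{cor:single}
Let $A=B=C\in U(3)$.
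We have $\limsup_{t\to\infty}\mathbb P[\mathbf X_t=\mathbf 0]>0$ for some $\phi$ if and only if one of the following holds, where $|\mu|=1$.
\begin{enumerate}
\item[(1)] $C=\mu\Gamma O\Gamma^{-1}$ with $O\in SO(3)$ and a diagonal unitary $\Gamma$.
\item[(2)] $C=\mu\Sigma R(u,\omega)$ with $\Sigma=\diag(\pm1,\pm1,\pm1)$.
\item[(3)] $C$ is reducible.
\end{enumerate}
For an irreducible coin of type (2), $F$ is given by Eq.~\eqref{eq:elementary} with $n=u$.
It does not depend on $\mu$, $\Sigma$ or $\omega$.
\end{cor}

\begin{proof}
A reducible coin gives a confined pair or case (iii), so it localizes.
Let $C$ be irreducible.
If the pair is confined, exactly one of $C_{jk},C_{kj}$ vanishes for each $l$.
By Eq.~\eqref{eq:chi}, the three nonzero off-diagonal entries form a cycle, and by Eq.~\eqref{eq:adj} the diagonal entries vanish.
Such a matrix is of type (1), with $O$ a cyclic permutation matrix.

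Now suppose that the pair is not confined.
Write $\lambda=\mu^2$, and write the diagonal matrix in (i) as a square.
The condition $C=\mu^2\Gamma^2\overline C\,\Gamma^{-2}$ says exactly that $\mu^{-1}\Gamma^{-1}C\Gamma$ is real.
The sign of $\mu$ can be chosen to make its determinant $1$.
So (i) is equivalent to (1).

In case (ii), $C-\Lambda$ and $C-\lambda\Lambda^{-1}$ have rank one and the same nonzero off-diagonal entries.
These entries determine the diagonal of a rank-one matrix.
Hence $\Lambda^2=\lambda I$, that is, $\Lambda=\mu\Sigma$, and (2) holds.
Conversely, (2) gives (ii) with $\Lambda=\mu\Sigma$, $\omega'=\omega$ and $u'=\Sigma u$.
Then $|M_{jk}|=|M_{kj}|$ and $N^*u=0$, so Theorem~\ref{th:value}(a) applies with $n=u$.
\end{proof}

For the coin~\eqref{eq:machida}, put $c=\cos\theta$ and $s=\sin\theta$.
Then $p_0=p_2=(1-c)/4$, $\vartheta_1=\arcsin\frac{1-c}{3+c}$ and $2\vartheta_0=2\vartheta_2=\frac\pi2-\vartheta_1$.
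Equation~\eqref{eq:elementary} gives
\[
 F_{00}=F_{22}=\frac12-\frac{\vartheta_1}{\pi},\quad F_{11}=\frac{2\vartheta_1}{\pi},\quad
 F_{01}=F_{12}=-\frac{\sqrt2\,s\,\vartheta_1}{\pi(1-c)},\quad F_{20}=\frac{(3+c)\vartheta_1}{\pi(1-c)}-\frac12,
\]
and Eq.~\eqref{eq:limit} becomes Theorem~1 of Ref.~\cite{Machida}.
As a second example, let $A$ be the $3\times3$ Fourier matrix, $B=A^*=\overline A$ and $\phi=\ket0$.
This walk was studied numerically in Ref.~\cite{LYW}.
Here $p_l=1/3$ and $F=\frac12(I-nn^*)$, so the limit is exactly $1/6$.

\section{Discussion and summary}
\label{sec:discussion}
We have determined the long-time behavior of the return probability for all pairs of coins.
The result also shows which initial states are delocalized at the origin, in the sense that their return probability tends to zero.
For a confined pair there are none.
In case (iii) they are the states with $\phi_l=0$, and in case (iv) all states are delocalized.
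In cases (i) and (ii), Eq.~\eqref{eq:FM} shows that $F\phi=0$ if and only if $N^*\phi=0$.
The matrix $N$ has zero diagonal and no zero row, so its rank is at least two.
There are two possibilities.
\begin{itemize}
\item In case (ii), $u$ is the only delocalized state, up to a phase.
By Step~4, this includes case (i) with $|A_{01}|=|A_{10}|$.
\item In case (i) with $|A_{01}|\neq|A_{10}|$, Eq.~\eqref{eq:chi} gives $\det N\neq0$.
Then $F$ is positive definite, and every initial coin state localizes.
\end{itemize}
The second behavior was called strong trapping on the square lattice~\cite{KKJ}.
For the rotation $O$ through an angle $\beta$ about a real unit vector $u$, we have
\[
 O_{10}^2-O_{01}^2=4u_0u_1u_2(1-\cos\beta)\sin\beta.
\]
The coin~\eqref{eq:machida} is the rotation with $\beta=\pi$, and it has one delocalized state.
Every other nontrivial rotation about the same axis has none.

We finally turn to the rescaled position.
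The next theorem covers all the coins~\eqref{eq:machida}.
It supplies the density left undetermined in Theorem~2 of Ref.~\cite{Machida}, whose coordinates differ from ours by the factors $2/3$ and $2/\sqrt3$.

Let $u$ be a unit vector with $p_l=|u_l|^2>0$ for all $l$.
For $\mathbf v\in\mathbb R^2$ put
\[
 y_l=\frac{2\,\mathbf v\cdot\e_l}{3p_l},\qquad E=1-\sum_lp_ly_l^2.
\]
Inside the ellipse $E>0$, consider the real solutions $x=(x_0,x_1,x_2)$ of
\begin{equation}
 \sum_lp_lx_l=0,\qquad \sum_l(1-y_l^2)\,x_jx_k(x_j-x_k)=0,\qquad \sum_lp_lx_l^2=E.
 \label{eq:cubic}
\end{equation}
The first two equations amount to one cubic equation for the direction of $x$, and the third fixes its length.
The cubic is not identically zero.
Indeed, $y_l^2\neq1$ for some $l$, and the cubic does not vanish at $(x_j,x_k,x_l)=(p_k,-p_j,0)$.
So there are at most three pairs $\pm x$ of solutions, and they are given by radicals.
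Let $\mathcal R(\mathbf v)$ be the set of solutions for which
\begin{equation}
 \kappa=-\frac1{2E}\sum_lp_lx_l(x_l^2+y_l^2)
 \label{eq:kappa}
\end{equation}
is positive.
Since $\kappa$ is odd in $x$, this set has at most three elements.

\begin{thm}\label{th:weak}
Let $A=B=2uu^*-I$, and let $F$ be given by Eq.~\eqref{eq:elementary} with $n=u$.
As $t\to\infty$, the law of $\mathbf X_t/t$ converges weakly to $(\phi^*F\phi)\,\delta_{\mathbf 0}+f(\mathbf v)\,d\mathbf v$.
Here $f=0$ where $E\le0$, and for almost every $\mathbf v$ with $E>0$,
\begin{equation}
 f(\mathbf v)=\frac{1}{6\sqrt3\,\pi^2p_0p_1p_2}\sum_{x\in\mathcal R(\mathbf v)}
 \frac{\kappa\,\Phi(x,y)}{(1+\kappa^2)\,\bigl|x_0x_1x_2-\kappa E\bigr|},
 \label{eq:density}
\end{equation}
where
\[
 \Phi(x,y)=\Bigl|\sum_l(1-y_l)\overline{u_l}\phi_l\Bigr|^2+\Bigl|\sum_lx_l\overline{u_l}\phi_l\Bigr|^2.
\]
\end{thm}

\begin{proof}
Write $z_l=e^{i\alpha_l}$ and $\sum_lp_lz_l=e^{i\beta}\cos\gamma$ with $0\le\gamma\le\pi/2$.
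We identify points $z$ that differ by a common phase, which gives a two-dimensional torus.
On it, $\gamma=0$ at one point.
Also $\gamma=\pi/2$ at no more than two points, since a triangle is determined by its side lengths.
The complement $\Omega$ of these points is connected.
On $\Omega$ we define real analytic functions $x_l,y_l,\kappa$ by
\[
 e^{-i\beta}z_l=\cos\gamma+(x_l+iy_l)\sin\gamma,\qquad \kappa=\cot\gamma.
\]
They will turn out to be the quantities in the statement.
This identifies $\Omega$ with the set of real solutions of
\begin{equation}
 \sum_lp_lx_l=\sum_lp_ly_l=0,\qquad x_l^2+2\kappa x_l=1-y_l^2\quad(l=0,1,2),\qquad\kappa>0.
 \label{eq:param}
\end{equation}

\medskip\noindent
\emph{The limit as an integral over $\Omega$.}
We have $e^{i\beta}D^{-1}u=u\cos\gamma+h\sin\gamma$, where $h_l=u_l(x_l-iy_l)$.
By Eq.~\eqref{eq:param}, $h$ is a unit vector orthogonal to $u$.
The matrix $W$ is the product of the reflections about $u$ and about $D^{-1}u$.
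It therefore has the eigenvalues $1$ and $e^{\pm2i\gamma}$, and the last two have the unit eigenvectors $(u\mp ih)/\sqrt2$.
Differentiating $\sum_lp_lz_l=e^{i\beta}\cos\gamma$, we find
\begin{equation}
 v_l:=\frac{\partial\gamma}{\partial\alpha_l}=p_ly_l,\qquad
 \frac{\partial\beta}{\partial\alpha_l}=\frac{r_l}{\kappa},\qquad r_l:=p_l(x_l+\kappa).
 \label{eq:velocity}
\end{equation}
Put $\mathbf v(z)=\sum_lv_l\e_l$.
Since $\sum_lv_l=0$, we have $v_l=\frac23\mathbf v\cdot\e_l$, in agreement with the earlier definition of $y_l$.

We now use the group velocity method of Grimmett, Janson and Scudo~\cite{GJS}.
For $\mathbf q\in\mathbb R^2$ let $z'_l=z_le^{i\mathbf q\cdot\e_l/(2t)}$.
Parseval's identity gives
\[
 \mathbb E\bigl[e^{i\mathbf q\cdot\mathbf X_{2t}/(2t)}\bigr]=\int\bigl(W(z)^t\phi\bigr)^*\,W(z')^t\phi\,dz.
\]
The three eigenvalues are distinct on $\Omega$, and the integrand is bounded by one.
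By dominated convergence, the limit is
\[
 \phi^*F\phi+\frac12\sum_\pm\int e^{\pm i\mathbf q\cdot\mathbf v(z)}\Bigl|\sum_l(1\mp y_l\pm ix_l)\overline{u_l}\phi_l\Bigr|^2dz.
\]
In the term with the lower signs we substitute $z\mapsto\overline z$, which fixes $x$ and reverses $y$ and $\mathbf v$.
By the parallelogram law, the limit equals
\begin{equation}
 \phi^*F\phi+\int e^{i\mathbf q\cdot\mathbf v(z)}\,\Phi(x,y)\,dz.
 \label{eq:char}
\end{equation}
One further step has length one and changes the characteristic function by $O(1/t)$.
So odd times have the same limit.

\medskip\noindent
\emph{The Jacobian.}
From $v_a=p_a\sin(\alpha_a-\beta)/\sin\gamma$ and Eq.~\eqref{eq:velocity},
\[
 \frac{\partial v_a}{\partial\alpha_b}=r_a\delta_{ab}-\frac{r_ar_b}{\kappa}-\kappa v_av_b.
\]
Using $\sum_lr_l=\kappa$ and $\sum_lv_l=0$, we obtain
\begin{equation}
 J:=\det\frac{\partial(v_0,v_1)}{\partial(\alpha_0,\alpha_1)}=\frac{r_0r_1r_2}{\kappa}-\sum_lv_l^2r_jr_k.
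 \label{eq:J1}
\end{equation}
Equation~\eqref{eq:param} gives $y_l^2=1+\kappa^2-(x_l+\kappa)^2$ and $\sum_lp_lx_l^2=E$.
Hence
\begin{equation}
 \frac{J}{p_0p_1p_2}=\frac{1+\kappa^2}{\kappa}\sum_lp_lx_l(x_j+\kappa)(x_k+\kappa)
 =\frac{1+\kappa^2}{\kappa}\,(x_0x_1x_2-\kappa E).
 \label{eq:J2}
\end{equation}
Choose $l$ with $p_l\le1/3$, and take $z_l=-1$, $z_j=z_k=1$.
This point lies in $\Omega$.
There all $v_a$ vanish and no $r_a$ does, so $J\neq0$ by Eq.~\eqref{eq:J1}.
By analyticity, $J\neq0$ almost everywhere on $\Omega$.

\medskip\noindent
\emph{The preimages of a velocity.}
Since $E=\sum_lp_lx_l^2$ on $\Omega$, no velocity with $E<0$ is attained.
Let $E>0$.
By Eq.~\eqref{eq:param}, the vectors $(x_l)$, $(x_l^2)$ and $(1-y_l^2)$ are linearly dependent.
The vanishing of their determinant is the cubic equation in~\eqref{eq:cubic}.

Conversely, let $x$ solve Eq.~\eqref{eq:cubic}, and put $g_l=1-y_l^2-x_l^2$.
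The vectors $x\neq0$ and $g$ lie in the plane orthogonal to $(p_l)$, while $(x_l^2)$ does not.
The determinant of these three vectors vanishes, so $g=2\kappa x$ for a unique real $\kappa$.
Multiplying $g_l=2\kappa x_l$ by $p_lx_l$ and summing gives Eq.~\eqref{eq:kappa}.
Thus the preimages of $\mathbf v$ in $\Omega$ correspond bijectively to $\mathcal R(\mathbf v)$.

Finally, fix $\alpha_2=0$.
Then $dz=d\alpha_0\,d\alpha_1/(4\pi^2)$ and $d\mathbf v=\frac{3\sqrt3}{2}\,dv_0\,dv_1$.
We change variables in Eq.~\eqref{eq:char} on the set $J\ne0$, using Eq.~\eqref{eq:J2}.
The critical values form a null set by Sard's theorem, and so does the curve $E=0$.
The integral becomes $\int e^{i\mathbf q\cdot\mathbf v}f(\mathbf v)\,d\mathbf v$, and L\'evy's continuity theorem completes the proof.
\end{proof}

Our results on the return probability hold for all coins, while the explicit density~\eqref{eq:density} is proved only for the coins $2uu^*-I$.
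It would be interesting to compute the density for the other localizing pairs, and to find the rate of convergence in Eq.~\eqref{eq:limit}.

\end{document}
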